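\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmen}{Theorem}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\slk}{\operatorname{slk}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\ord}{\operatorname{ord}}

\title[The converse theorem with character twists]{The converse theorem with character twists for Frobenian representations of $\GL_n$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
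Cogdell and Piatetski-Shapiro conjectured that an admissible representation of $\GL_n$ over a global field agrees with an automorphic one at almost all places, as soon as its $L$-functions twisted by Hecke characters are nice. Over any global function field, and for every $n$, we prove this for Frobenian representations: those for which the traces of the powers of the Satake parameters come from a continuous $\ell$-adic class function on the Galois group. This condition is also necessary. The proof extracts the pseudo-character identity from the twists by characters ramified at two places. As applications, we compare the local factors at all places, and we show that a quotient of automorphic $L$-functions, of arbitrary degrees, is automorphic if all its character twists are entire.
\end{abstract}
\maketitle

\section*{Introduction}
A converse theorem recognizes automorphic representations from their $L$-functions. Let $F$ be a global field and $\Pi=\bigotimes'_v\Pi_v$ an irreducible admissible representation of $\GL_n(\A_F)$. One calls $\Pi$ \emph{quasi-automorphic} if some automorphic representation $\Pi'$ satisfies $\Pi'_v\cong\Pi_v$ for almost all $v$. In the last section of \cite{CPS2}, Cogdell and Piatetski-Shapiro state the following conjecture. Suppose that the central character of $\Pi$ is trivial on $F^\times$, and that $L(s,\Pi\times\chi)$ is nice for every Hecke character $\chi$. Then $\Pi$ is quasi-automorphic, and $\Pi'$ can be chosen with the same twisted $L$-functions and $\varepsilon$-factors as $\Pi$.

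For $n=2$ and $n=3$ this is contained in the converse theorems of Jacquet and Langlands \cite{JL} and of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}. For larger $n$, the theorems of \cite{CPS1,CPS2} require twists by cuspidal representations of rank up to $n-1$ or $n-2$, and even Jacquet's conjecture asks for rank $[n/2]$. Over function fields, a version with rank $n-1$ is in \cite[Appendix B]{Laf}, and its variant with a fixed auxiliary character is in \cite[Section 3.6]{dC}.

In this article $F$ is a function field, and we use twists of rank one only. We say that $\Pi$ is \emph{Frobenian} if there is a continuous $\ell$-adic class function $t$ on the Galois group of $F$, unramified almost everywhere, such that
\[\tr A_v^j=t(\Fr_v^j)\qquad (j\in\Z)\]
for almost all $v$, where $A_v$ is the Satake parameter of $\Pi_v$ (Section \ref{subsec:def}). This covers the Euler products of degree $n$ that come from virtual Galois representations, or from quotients of automorphic $L$-functions. However, $t$ is not assumed to be a finite combination of characters.

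\begin{thmen}
Let $F$ be a global function field with field of constants $\mathbb F_q$, let $n\geq 1$, and let $\Pi$ be an irreducible admissible representation of $\GL_n(\A_F)$. The following are equivalent.
\begin{enumerate}
\item $\Pi$ is quasi-automorphic.
\item $\Pi$ is Frobenian, and there are a finite set of places $S$ and a Hecke character $\eta$ such that $L^S(s,\Pi\times\eta\chi)$ is a polynomial in $q^{-s}$ for every Hecke character $\chi$ of finite order unramified at $S$.
\end{enumerate}
Moreover, if $\Pi$ is Frobenian and satisfies the hypotheses of the conjecture, then $\Pi'$ can be chosen so that
\[\gamma(s,\Pi_v\times\mu,\psi_v)=\gamma(s,\Pi'_v\times\mu,\psi_v)\]
for every place $v$ and every character $\mu$ of $F_v^\times$, and so that the $L$- and $\varepsilon$-factors also agree whenever $\Pi_v$ is generic.
\end{thmen}

Thus the quasi-automorphy predicted by the conjecture holds, in every rank, exactly when $\Pi$ is Frobenian. We do not claim that the hypotheses of the conjecture force $\Pi$ to be Frobenian, and we prove nothing over number fields.

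The proof shows that $t$ is a pseudo-character; the theorems of Taylor \cite{Ta} and L.~Lafforgue \cite{Laf} then produce $\Pi'$. We twist by a character of large $\ell$-power order ramified at two places, and we work modulo $\ell^k$. Near a suitable root of unity, the leading term of the twisted $L$-function is the ``determinant with respect to $t$'' of a $2\times 2$ matrix over a group ring. Since the $L$-function is a polynomial, this determinant has degree at most $2n$. On the other hand, the entries of the matrix are built from power residue symbols, and we can prescribe the off-diagonal ones. This gives the required identity. The field of constants of $F$ stays fixed, in contrast with the equidistribution theorems for twists in \cite{Ka}.

Several ingredients are adapted from earlier work. The matrix is a non-commutative form of the regulator of Gross \cite{Gr}, and its description by a Bockstein map follows Burns \cite{Bu}; for its interpretation as a linking matrix see \cite{Mo}. Proposition \ref{pro:trace} is a consequence of Witte's trace formula in $K_1$ \cite{Wi}, though we give a direct proof. The pigeonhole argument that controls the diagonal entries is the two-prime argument of Khare, Larsen and Ramakrishna \cite{KLR}.

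As an application, we decide when one automorphic $L$-function divides another in all character twists. Over $\mathbb Q$, poles of such quotients are produced in \cite{Bo,NO,HO,Ra}, without twisting, in cases where the degree of the quotient is at most two. Here there is no condition on the degrees.

\begin{thmen}
Let $\Pi_1$ and $\Pi_2$ be isobaric automorphic representations of general linear groups over a global function field. If $L(s,\Pi_1\times\chi)/L(s,\Pi_2\times\chi)$ is entire for every Hecke character $\chi$ of finite order, then $\Pi_2$ is an isobaric summand of $\Pi_1$.
\end{thmen}

\section{Notation}
Throughout, $F$ is a global function field of characteristic $p$ with field of constants $\mathbb F_q$, and $\psi=\bigotimes_v\psi_v$ is a non-trivial character of $\A_F/F$. We put $u=q^{-s}$, and we regard Euler products as power series in $u$. A superscript $S$ means that the factors at $S$ are omitted.

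For a non-empty finite set of places $S$, we let $U$ be the corresponding affine curve and $\Gamma=\pi_1(U)$. A bar denotes base change to $\overline{\mathbb F}_q$, and $\varphi$ is the arithmetic Frobenius of $\mathbb F_q$. The arithmetic Frobenius at $v$ is $\Fr_v$. We identify Hecke characters of finite order with Galois characters, in such a way that uniformizers correspond to the $\Fr_v$. Densities are Dirichlet densities.

We say that $L(s,\Pi\times\chi)$ is \emph{nice} if it and $L(s,\tilde\Pi\times\chi^{-1})$ are polynomials in $u$, and
\[L(s,\Pi\times\chi)=\varepsilon(s,\Pi\times\chi)L(1-s,\tilde\Pi\times\chi^{-1}).\]
This follows from the definition in \cite{CPS3}: there the two series are entire functions of $u$, and the functional equation bounds their growth at infinity.

\section{Frobenian representations}
In this section we define our class of representations, and we state the criterion on which the main theorem rests. The terminology is modeled on \cite{SeN}.

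\subsection{Definition}\label{subsec:def}
An irreducible admissible representation $\Pi$ of $\GL_n(\A_F)$ is \emph{Frobenian} if there are
\begin{itemize}
\item a prime $\ell\neq p$ and an isomorphism $\Ql\cong\mathbb C$, by which we identify these fields,
\item a non-empty finite set $S$, outside which $\Pi$ is unramified,
\item a finite extension $E$ of $\mathbb Q_\ell$ and a continuous class function $t\colon\Gamma\to E$,
\end{itemize}
such that $\tr A_v^j=t(\Fr_v^j)$ for all $v\notin S$ and all $j\in\Z$. This property is preserved by enlarging $S$ and by twisting by a character of finite order.

Let $\mathcal O$ be the ring of integers of $E$. We have $t(1)=n$. As $t$ is bounded, so are the $\tr A_v^j$, and hence the eigenvalues of $A_v$ are $\ell$-adic units. Therefore $\det(1-A_vX)\in\mathcal O[X]$, and $t$ takes values in $\mathcal O$ by Chebotarev's theorem.

\begin{pro}\label{pro:necessary}
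Let $\pi_1,\dots,\pi_d$ be cuspidal automorphic representations of general linear groups over $F$. Then they are all Frobenian for one and the same isomorphism $\Ql\cong\mathbb C$. In particular, every quasi-automorphic representation is Frobenian.
\end{pro}
\begin{proof}
Write $\pi_i=\pi_i^0\otimes z_i^{\deg\circ\det}$, where $\pi_i^0$ has a central character of finite order and $z_i\in\mathbb C^\times$. By \cite{Ca}, for infinitely many $\ell$ the field $\mathbb Q(z_1,\dots,z_d)$ has an embedding in $\mathbb Q_\ell$ under which the $z_i$ are units. Take $\ell\neq p$, and extend this embedding to an isomorphism $\mathbb C\cong\Ql$. Then $z_i^{\deg}$ is a continuous Galois character, and the Satake parameters of $\pi_i^0$ come from an $\ell$-adic Galois representation \cite[Th\'eor\`eme VI.9]{Laf}. The last assertion follows, because every automorphic representation is a constituent of a representation induced from cuspidal ones \cite[Proposition 2]{Lan}.
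\end{proof}

\begin{rmk}
There are many other examples. If $\rho$ is an $\ell$-adic representation of $\Gamma$ and $\nu\in\widehat\Z$, then the semisimple parts of the $\rho(\Fr_v^{\nu})$ are the Satake parameters of a Frobenian representation, with $t(g)=\tr\rho(g^\nu)$.
\end{rmk}

\subsection{Pseudo-characters}
For $j\geq1$ we put
\[\Phi_j(p_1,\dots,p_j)=\sum_{\sigma\in\mathfrak S_j}\operatorname{sgn}(\sigma)\prod_{c\text{ cycle of }\sigma}p_{|c|}\in\Z[p_1,\dots,p_j].\]
This polynomial is homogeneous of weight $j$ when $p_i$ has weight $i$. Newton's identities say the following. If $f=1+f_1z+f_2z^2+\cdots$ has coefficients in a commutative ring, then
\begin{equation}\label{eq:newton}
\frac{f'}{f}\equiv\sum_{i=1}^j(-1)^{i-1}p_iz^{i-1} \pmod{z^j}\quad\Longrightarrow\quad j!\,f_j=\Phi_j(p_1,\dots,p_j).
\end{equation}
We extend $t$ linearly to $\Z[\Gamma]$.

\begin{lem}\label{lem:taylor}
Suppose that $\Phi_{n+1}(t(\beta),t(\beta^2),\dots,t(\beta^{n+1}))=0$ for all $\beta\in\Z[\Gamma]$. Then $t$ is the trace of a continuous semisimple representation $\rho\colon\Gamma\to\GL_n(\Ql)$.
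\end{lem}
\begin{proof}
For $\sigma\in\mathfrak S_{n+1}$, let $t_\sigma(\beta_1,\dots,\beta_{n+1})$ be the product of the $t(\beta_{i_1}\cdots\beta_{i_r})$ over the cycles $(i_1\cdots i_r)$ of $\sigma$. The form $\sum_\sigma\operatorname{sgn}(\sigma)t_\sigma$ is symmetric and multilinear. It vanishes on the diagonal by hypothesis, so it is zero. Since $t(1)=n$, this means that $t$ is a pseudo-character of dimension $n$, and $\rho$ exists by \cite[Theorem 1]{Ta}. The trace form is non-degenerate on the span of $\rho(\Gamma)$. So the matrix coefficients of $\rho$ are linear combinations of functions $g\mapsto t(gg_i)$, and they are continuous.
\end{proof}

\subsection{The criterion}
For a character $\chi$ of finite order, we write $L(u,\chi)$ for the power series $L^S(s,\Pi\times\chi)$.

\begin{thm}\label{thm:criterion}
Let $\Pi$ be Frobenian, with $\ell$, $S$ and $t$ as in Section \ref{subsec:def}. Suppose that $L(u,\chi)$ is a polynomial for $\chi=1$, and for every $\chi$ of $\ell$-power order that is unramified at $S$ and ramified at exactly two places. Then $t$ is the trace of a continuous semisimple representation $\Gamma\to\GL_n(\Ql)$.
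\end{thm}

We keep these hypotheses until the end of Section \ref{subsec:identity}, where the proof is completed. First we construct the characters, and then we compute their $L$-functions.

\section{Characters ramified at two places}
We fix an integer $k\geq1$, which will tend to infinity at the very end, and we put
\[m=2n+2,\qquad a=k+\ord_\ell(m!).\]

\subsection{Auxiliary fields}\label{subsec:aux}
Choose a finite Galois extension $K_0/F$, unramified outside $S$ and containing $\mu_{\ell^a}$, such that $t$ modulo $\ell^a$ factors through $G_0=\operatorname{Gal}(K_0/F)$. If $v\notin S$ splits completely in $K_0$, then $\tr A_v^j\equiv n$ modulo $\ell^a$ for all $j$. By \eqref{eq:newton}, this gives
\begin{equation}\label{eq:split}
\det(1-A_vX)\equiv(1-X)^n\pmod{\ell^k}.
\end{equation}

Next, choose a prime $N$ and a primitive $N$-th root of unity $\zeta\in\Ql$, and put $R=\mathcal O[\zeta]/\ell^k$. We require that
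\begin{enumerate}
\item[(a)] $N\nmid 2\ell|G_0|$, and the order of $\ell$ modulo $N$ is odd;
\item[(b)] $1-\zeta\varphi$ is invertible on $H^i(\overline U,R[G_0](1))$ for $i=0,1$;
\item[(c)] $L(\zeta,1)$ is an $\ell$-adic unit.
\end{enumerate}
Here and below, a group ring is viewed as a sheaf through left multiplication, so that its cohomology is a right module over it. Infinitely many $N$ satisfy (a), as one sees from the prime factors of the pairwise coprime numbers $(\ell^j-1)/(\ell-1)$, with $j$ an odd prime. Condition (b) holds as soon as the reduction of $\zeta^{-1}$ is not an eigenvalue of $\varphi$ on the finite groups $H^i(\overline U,\mathbb F_\ell[G_0](1))$. Also, $L(u,1)$ lies in $1+u\mathcal O[u]$. So (b) and (c) exclude only finitely many $N$. The ring $R$ is finite and local, and we denote its maximal ideal by $\mathfrak m$.

Let $K=K_0\mathbb F_{q^N}$. Its Galois group over $F$ is $G=G_0\times\langle\gamma_0\rangle$, where $\gamma_0$ is trivial on $K_0$ and is the Frobenius on $\mathbb F_{q^N}$. Let $\omega\colon G\to(\Z/\ell^a)^\times$ be the cyclotomic character; it is trivial on $\gamma_0$. On $(\Z/\ell^a)[G]$ we have the augmentation $\aug$, the involution $g^*=\omega(g)^{-1}g^{-1}$, and the ring homomorphism
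\[\theta\colon(\Z/\ell^a)[G]\to R[G_0],\qquad g\gamma_0^j\mapsto\zeta^jg\quad(g\in G_0).\]

\begin{lem}\label{lem:idem}
For all $\beta_1,\beta_2\in(\Z/\ell^a)[G_0]$ there is $b\in(\Z/\ell^a)[G]$ with
\[\theta(b)=\theta(\beta_1),\qquad\theta(b^*)=\theta(\beta_2),\qquad\aug(b)=\aug(b^*)=0.\]
\end{lem}
\begin{proof}
By (a), the numbers $1$, $\zeta$ and $\zeta^{-1}$ are pairwise non-conjugate over $\mathbb Q_\ell$. Let $\mathbf e\in\Z_\ell[\langle\gamma_0\rangle]$ be the idempotent attached to the conjugates of $\zeta$. Then $\theta(\mathbf e)=1$, $\theta(\mathbf e^*)=0$ and $\aug(\mathbf e)=\aug(\mathbf e^*)=0$. Take $b=\beta_1\mathbf e+\beta_2^*\mathbf e^*$.
\end{proof}

\subsection{Linking elements}\label{subsec:link}
Fix an isomorphism $\mu_{\ell^a}\cong\Z/\ell^a$. For a place $y$ of $K$, let $(\cdot,\cdot)_y$ be the Hilbert symbol, with values in $\Z/\ell^a$. It is bilinear and skew-symmetric, it vanishes on pairs of units, and
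\[(gf,gh)_{gy}=\omega(g)(f,h)_y\quad(g\in G),\qquad\sum_y(f,h)_y=0\quad(f,h\in K^\times).\]
If $h$ is a unit at $y$, then $(f,h)_y=\ord_y(f)[h]_y$. Here $[\,\cdot\,]_y\colon\mathcal O_y^\times\to\Z/\ell^a$ is, up to a fixed sign, the power residue symbol, and it is surjective.

Let $K'$ be the finite abelian extension of $K$ that corresponds to the open subgroup
\[K^\times\prod_{y\nmid S}\mathcal O_y^\times\prod_{y\mid S}(K_y^\times)^{\ell^a}\subset\A_K^\times.\]
Let $\mathcal P$ be the set of places $w\nmid S$ of $K$ that split completely in $K'$ and have trivial decomposition group in $G$. It has density $1/[K':K]$. For each $w\in\mathcal P$ we can fix $f_w\in K^\times$ such that
\begin{itemize}
\item $\ord_w(f_w)=1$, and $f_w$ is a unit at every other place $y\nmid S$;
\item $f_w$ is an $\ell^a$-th power in $K_y$ for every $y\mid S$.
\end{itemize}
For $w,w'\in\mathcal P$ above distinct places of $F$, we define
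\begin{align*}
\lk(w,w')&=\sum_{g\in G}[gf_w]_{w'}\,g\in(\Z/\ell^a)[G],\\
\slk(w)&=\sum_{g\in G}\omega(g)(g^{-1}f_w,f_w)_w+\sum_{g\neq1}[gf_w]_w\,\theta(g)\in R[G_0].
\end{align*}
In the product formula for $(gf_w,f_{w'})$ only the places $gw$ and $w'$ contribute. It gives
\begin{equation}\label{eq:recip}
[gf_w]_{w'}=\omega(g)[g^{-1}f_{w'}]_w,\qquad\text{that is,}\qquad\lk(w',w)=\lk(w,w')^*.
\end{equation}

We have no control over $\slk(w)$, but we can keep it constant.

\begin{pro}\label{pro:cheb}
There are a positive multiple $d_0$ of $N$, a unit $r\in\Z/\ell^k$ and an element $\varsigma\in R[G_0]$ with the following property. For every $b\in(\Z/\ell^a)[G]$ there are $w_1,w_2\in\mathcal P$, above distinct places $v_1,v_2$ of $F$, such that $\lk(w_1,w_2)=b$ and, for $i=1,2$,
\[\slk(w_i)=\varsigma,\qquad d_0\mid\deg v_i,\qquad\deg v_i/d_0\equiv r\pmod{\ell^k}.\]
\end{pro}
\begin{proof}
Write $v$ for the place of $F$ below $w\in\mathcal P$. Its degree is divisible by $N$. The $w$ with $\ell^j\mid\deg v$ split completely in $K\mathbb F_{q^{\ell^j}}$, so their density tends to $0$ as $j$ grows. Hence there is a subset $\mathcal P_0\subset\mathcal P$ of positive upper density on which $j=\ord_\ell(\deg v)$, the class $r$ of $\deg v/(N\ell^j)$ modulo $\ell^k$, and $\varsigma=\slk(w)$ are all constant. We put $d_0=N\ell^j$.

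Let $b$ be given. Take $J$ places $y_1,\dots,y_J\in\mathcal P_0$ above distinct places of $F$. The extension $K'/K$ is unramified at the $gy_i$. Looking at valuations, we see that the $gf_{y_i}$ generate a free $\Z/\ell^a$-module of rank $J|G|$ in $K'^\times/(K'^\times)^{\ell^a}$. By Kummer theory and Chebotarev's theorem, the $J$ elements $\lk(y_i,w)$ are therefore independent and equidistributed in $(\Z/\ell^a)[G]$ as $w$ runs over $\mathcal P$. So the $w\in\mathcal P$ with $\lk(y_i,w)\neq b$ for all $i$ have density
\[(1-\ell^{-a|G|})^J/[K':K].\]
For large $J$ this is less than the upper density of $\mathcal P_0$. Thus $\lk(y_i,w)=b$ for some $i$ and some $w\in\mathcal P_0$ not conjugate to $y_i$, and we take $(w_1,w_2)=(y_i,w)$.
\end{proof}

\subsection{The character}\label{subsec:kappa}
Let $w_1,w_2\in\mathcal P$ lie above distinct places $v_1,v_2$, and write $f_i=f_{w_i}$ and $d_i=\deg v_i$. We define
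\[\kappa\colon\A_F^\times/F^\times\to\Z/\ell^a,\qquad\kappa(\alpha)=\sum_y(f_1f_2,\alpha_y)_y,\]
where $y$ runs over the places of $K$. This character is trivial at the places of $S$ and unramified outside $\{v_1,v_2\}$. Let $\kappa_j$ be its component at $v_j$, viewed on $K_{w_j}^\times=F_{v_j}^\times$. Then
\[\kappa_j(h)=\sum_{g\in G}\omega(g)\bigl(g^{-1}(f_1f_2),h\bigr)_{w_j}.\]
In particular $\kappa_j(h)=[h]_{w_j}$ for a unit $h$, so $\kappa$ is surjective on the inertia groups at $v_1$ and at $v_2$. We define the regulator matrix $x=(x_{ji})\in M_2(R[G_0])$ by
\[x_{ji}=\sum_{g\in G}\kappa_j(gf_i)\,\theta(g).\]

\begin{lem}\label{lem:x}
With $b=\lk(w_1,w_2)$, we have
\[x=\begin{pmatrix}\slk(w_1)-\aug(b)&\theta(b^*)\\ \theta(b)&\slk(w_2)-\aug(b^*)\end{pmatrix}.\]
\end{lem}
\begin{proof}
Let $\{i,j\}=\{1,2\}$. All the $gf_i$ are units at $w_j$, so $x_{ji}=\theta(\lk(w_i,w_j))$. The $gf_j$ with $g\neq1$ are also units at $w_j$, while
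\[\kappa_j(f_j)=\sum_g\omega(g)(g^{-1}f_j,f_j)_{w_j}-\sum_g\omega(g)[g^{-1}f_i]_{w_j}.\]
By \eqref{eq:recip}, the last sum is $\aug(\lk(w_j,w_i))$, and $\lk(w_2,w_1)=b^*$.
\end{proof}

\section{Twisted $L$-functions modulo $\ell^k$}
In this section we relate the twists by $\kappa$ to the matrix $x$. We keep the notation of Section \ref{subsec:kappa}, and we put $V=U\setminus\{v_1,v_2\}$, $\Delta=\Z/\ell^a$, and $\kappa(v)=\kappa(\Fr_v)$ for a closed point $v$ of $V$.

\subsection{The universal twist}
By the choice of $a$, we have $(1+T)^{\ell^a}=1$ in $R[T]/(T^{m+1})$. So we can define
\[\mathcal L(u,T)=\prod_{v\in V}\det\bigl(1-A_v(1+T)^{\kappa(v)}u^{\deg v}\bigr)^{-1}=\sum_{j=0}^m\mathcal L_j(u)T^j,\]
with $\mathcal L_j\in R[[u]]$.

\begin{lem}\label{lem:poly}
Each $\mathcal L_j$ is a polynomial, and
\[\mathcal L_0=L(u,1)(1-u^{d_1})^n(1-u^{d_2})^n.\]
\end{lem}
\begin{proof}
Consider the same product in $\mathcal O[\Delta][[u]]$, with the group element $\kappa(v)$ in place of $(1+T)^{\kappa(v)}$. A non-trivial character of $\Delta$ sends it to some $L(u,\chi)$, with $\chi$ ramified exactly at $v_1$ and $v_2$. The trivial character sends it to $L(u,1)\prod_i\det(1-A_{v_i}u^{d_i})$. All these are polynomials, so the product lies in $\mathcal O[\Delta][u]$. Now reduce it, and use \eqref{eq:split}.
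\end{proof}

\subsection{The trace formula}
Since $t$ is not known to be a character, there is no determinant attached to it. We use a logarithmic derivative instead.

(\textit{The map $\delta$}). For a commutative $R$-algebra $\mathcal S$ we put
\[B_{\mathcal S}=\mathcal S[G_0][T]/(T^{m+1}),\qquad B=B_R.\]
Let $\tau\colon B_{\mathcal S}\to\mathcal S[T]/(T^{m+1})$ be the $\mathcal S[T]$-linear extension of $t$ modulo $\ell^k$. For a square matrix $M$ over $B_{\mathcal S}$, put $\tau(M)=\sum_i\tau(M_{ii})$. As $t$ is a class function, $\tau(MM')=\tau(M'M)$. Hence
\[\delta(M)=\tau\Bigl(M^{-1}\frac{\partial M}{\partial T}\Bigr)\]
defines a homomorphism $\delta\colon K_1(B_{\mathcal S})\to\mathcal S[T]/(T^m)$, functorial in $\mathcal S$.

(\textit{Cohomology}). Let $H=G_0\times\Delta$ and $\Lambda=\Z_\ell[H]$. The field $K_0$ and the character $\kappa$ give a homomorphism $\pi_1(V)\to H$; let $h_v$ be the image of $\Fr_v$. We map $\Lambda$ to $B$ by $(g,j)\mapsto g(1+T)^j$.

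The curve $\overline V$ is affine. So $R\Gamma(\overline V,\Lambda(1))$ is represented by a complex $C^0\to C^1$ of finitely generated projective right $\Lambda$-modules, and $\varphi$ is represented by an endomorphism of this complex. For a finitely generated left $\Lambda$-module $D$, the complex $C^\bullet\otimes_\Lambda D$ computes $H^*(\overline V,D(1))$. For every representation $(\varrho,W)$ of $H$ over $\Ql$, Grothendieck's formula \cite[Rapport]{SGA} and Poincar\'e duality give
\begin{equation}\label{eq:groth}
\prod_{v\in V}\det(1-\varrho(h_v)u^{\deg v})^{-1}=\frac{\det(1-u\varphi\mid C^1\otimes_\Lambda W)}{\det(1-u\varphi\mid C^0\otimes_\Lambda W)}.
\end{equation}
We put
\[Z=[1-u\varphi\mid C^1[[u]]]-[1-u\varphi\mid C^0[[u]]]\in K_1(\Lambda[[u]]),\]
and we use the same letter for the images of this class.

\begin{pro}\label{pro:trace}
In $R[[u]][T]/(T^m)$ we have $\mathcal L^{-1}\,\partial\mathcal L/\partial T=\delta(Z)$.
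\end{pro}
\begin{proof}
A matrix congruent to $1$ modulo $u$ can be diagonalized by elementary operations. So $Z$ is represented by an element of $1+u\Lambda[[u]]$. Working modulo successive powers of $u$, we write this element as an ordered product
\[\prod_{i\geq1}\prod_{h\in H}(1-hu^i)^{-\nu(i,h)},\qquad\nu(i,h)\in\Z_\ell.\]
Apply $\det\circ\varrho$ and compare with \eqref{eq:groth}. We claim that, for every $i$ and every conjugacy class $\mathcal C$ of $H$,
\[\sum_{h\in\mathcal C}\nu(i,h)=\#\{v\in V:\deg v=i,\ h_v\in\mathcal C\}.\]
Indeed, if this holds in degrees less than $i$, we can cancel the corresponding factors. The coefficient of $u^i$ then gives $\sum_h\nu(i,h)\tr\varrho(h)=\sum_{\deg v=i}\tr\varrho(h_v)$ for all $\varrho$, which is the claim in degree $i$.

The map $\delta$ is continuous on $1+u\Lambda[[u]]$, and $\delta(1-hu^i)$ depends only on $i$ and on the conjugacy class of $h$. Therefore
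\[\delta(Z)=-\sum_v\delta(1-h_vu^{\deg v})=\sum_v\sum_{j\geq1}\kappa(v)\,t(\Fr_v^j)(1+T)^{j\kappa(v)-1}u^{j\deg v}.\]
Since $t(\Fr_v^j)=\tr A_v^j$, this is the logarithmic derivative of $\mathcal L$.
\end{proof}

\subsection{Localization at $\zeta$}
Let $\mathcal A$ be the localization of $R[u]$ at $(\mathfrak m,u-\zeta)$, and let $\mathcal Q=R((u))$. A polynomial that is non-zero modulo $\mathfrak m$ is a unit of $\mathcal Q$. So $\mathcal A$ is a subring of $\mathcal Q$, and its elements can be evaluated at $u=\zeta$.

A finite $R$-module $D$ with an endomorphism $\varphi$ decomposes as $D_\zeta\oplus D'$, where $1-\zeta\varphi$ is nilpotent on $D_\zeta$ and invertible on $D'$. The functor $D\mapsto D_\zeta$ is exact. We view $D_\zeta$ as an $\mathcal A$-module, with $u$ acting as $\varphi^{-1}$. By Nakayama's lemma, $1-u\varphi$ is invertible on $D'\otimes_R\mathcal A$. We put
\[P=H^1(\overline V,B(1))_\zeta.\]

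\begin{lem}\label{lem:P}
The right $B$-module $P$ is projective, and $P\otimes_BD=H^1(\overline V,D(1))_\zeta$ for every finite left $B$-module $D$. Moreover, the residues at $v_1$ and $v_2$ give an isomorphism
\[P/TP\cong\bigoplus_{i=1}^2\mathcal A[G_0]/(1-u^{d_i}).\]
\end{lem}
\begin{proof}
Every simple $B$-module embeds in $R[G_0]$. So condition (b) gives $H^0(\overline V,D(1))_\zeta=0$ for all finite $D$. As $H^2(\overline V,D(1))=0$, the functor $D\mapsto H^1(\overline V,D(1))_\zeta$ is exact. It is therefore the tensor product with $P$, and $P$ is flat, hence projective. Next, we have the residue sequence
\[0\to H^1(\overline U,R[G_0](1))\to H^1(\overline V,R[G_0](1))\to\bigoplus_{i=1}^2\bigoplus_{\bar v\mid v_i}R[G_0]\to0.\]
Here $w_i$ is used to trivialize the sheaf at $v_i$, and $\varphi$ permutes the $d_i$ geometric points $\bar v\mid v_i$ cyclically. We take $\zeta$-parts and use (b) again.
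\end{proof}

Choose a point $\bar v_i\mid v_i$ given by an $\mathbb F_{q^N}$-embedding of the residue field of $w_i$ in $\overline{\mathbb F}_q$. Let $\bar e_i\in P/TP$ be the $\zeta$-part of the element $1$ placed at $\bar v_i$; it generates the $i$-th summand. Lifts $e_1,e_2\in P$ of these elements generate $P$ over $B_{\mathcal A}$. So there is $X\in M_2(B_{\mathcal A})$ such that
\begin{equation}\label{eq:rel}
(1-u^{d_i})e_i=-T\sum_je_jX_{ji}.
\end{equation}
We put
\[M=\operatorname{diag}(1-u^{d_1},1-u^{d_2})+TX.\]
This matrix is invertible over $B_{\mathcal Q}$.

\begin{pro}\label{pro:local}
In $\mathcal Q[T]/(T^m)$, the difference $\mathcal L^{-1}\,\partial\mathcal L/\partial T-\delta(M)$ has coefficients in $\mathcal A$.
\end{pro}
\begin{proof}
By Proposition \ref{pro:trace}, it is enough to show that $Z=[M]$ in $K_1(B_{\mathcal Q})$ modulo the image of $K_1(B_{\mathcal A})$. The summands $(C^i\otimes_\Lambda B)'$ contribute classes from $K_1(B_{\mathcal A})$. The sequence
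\[0\to(C^0\otimes_\Lambda B)_\zeta\to(C^1\otimes_\Lambda B)_\zeta\to P\to0\]
is exact and commutes with $\varphi$. So $Z$ is congruent to $[1-u\varphi\mid P\otimes_R\mathcal Q]$.

Put $Y=P\otimes_R\mathcal A$ and $Y'=B_{\mathcal A}^2$. We have two projective resolutions over $B_{\mathcal A}$,
\[0\to Y\xrightarrow{1-u\varphi}Y\xrightarrow{\ \pi\ }P\to0,\qquad0\to Y'\xrightarrow{\ M\ }Y'\xrightarrow{\ \pi'\ }P\to0,\]
where $\pi'$ is given by $e_1,e_2$. To see that the second one is exact, note that $\operatorname{coker}M\to P$ is surjective and is an isomorphism modulo $T$. Hence $|\operatorname{coker}M|\leq|P/TP|^{m+1}$, and this equals $|P|$ because $P$ is projective.

By projectivity, both $(\pi,0)$ and $(0,\pi')$ differ from $(\pi,\pi')\colon Y\oplus Y'\to P$ by an automorphism of $Y\oplus Y'$. So some automorphism carries the image of $(1-u\varphi)\oplus1$ onto the image of $1\oplus M$. These two injective maps thus differ by automorphisms of $Y\oplus Y'$ on the left and on the right, which proves the congruence.
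\end{proof}

\subsection{The regulator}

\begin{pro}\label{pro:reg}
The value $X_0\in M_2(R[G_0])$ of $X$ at $T=0$, $u=\zeta$ is $\pm x$.
\end{pro}
\begin{proof}
We compute one Bockstein map in two ways. The signs below depend only on conventions.

Let $\mathcal M$ and $\mathcal M'$ be the twists by $\zeta^{\deg}$ of the sheaves $R[G_0](1)$ and $(B/T^2)(1)$ on $V$. Thus $G$ acts on $\mathcal M(-1)=R[G_0]$ through $\theta$. Since $(1+T)^\kappa\equiv1+\kappa T$ modulo $T^2$, the connecting map of
\[0\to\mathcal M\xrightarrow{T}\mathcal M'\to\mathcal M\to0\]
is $\pm\kappa\cup{}\colon H^1(V,\mathcal M)\to H^2(V,\mathcal M)$.

(\textit{Geometric computation}). By the Hochschild--Serre spectral sequence and Lemma \ref{lem:P}, the groups $H^1(V,\mathcal M)$ and $H^2(V,\mathcal M)$ are the kernel and the cokernel of $1-\zeta\varphi$ on $P/TP$. The connecting map is, up to sign, the snake map for $1-\zeta\varphi$ acting on
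\[0\to P/TP\xrightarrow{T}P/T^2P\to P/TP\to0.\]
Recall that $\zeta^{d_i}=1$. So the kernel is free over $R[G_0]$ on the elements $\mathbf c_i=\sum_{j=0}^{d_i-1}(\zeta\varphi)^j\bar e_i$, and the cokernel is free on the $\bar e_i$. By \eqref{eq:rel},
\[(1-\zeta\varphi)\sum_{j=0}^{d_i-1}(\zeta\varphi)^je_i=(1-\varphi^{d_i})e_i=\varphi^{d_i}T\sum_je_jX_{ji}.\]
As $\varphi^{d_i}$ is trivial on the cokernel, the snake map has matrix $X_0$ in these bases.

(\textit{Arithmetic computation}). The sheaf $\mathcal M(-1)$ is constant over $K$. Using $F_{v_j}=K_{w_j}$, we get
\[H^1(F_{v_j},\mathcal M)=K_{w_j}^\times\otimes R[G_0],\qquad H^2(F_{v_j},\mathcal M)=R[G_0].\]
The residue maps are, up to sign, the valuation and the local invariant. So, by Shapiro's lemma and up to sign, $\mathbf c_i$ is the class with valuation $1$ at $w_i$ and $0$ at the other $w_j$, and the coordinates of a class of degree two in the basis $\bar e_j$ are its invariants at the $v_j$.

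The function $f_i$ is a unit on the preimage of $V$ in the curve of $K$. Consider the corestriction to $V$ of its Kummer class $f_i\otimes1$. The restriction of this class to $K$ is $\sum_ggf_i\otimes\theta(g)$. Its valuations show that it equals $\pm\mathbf c_i$. Finally, the invariant of $\kappa\cup h$ at $v_j$ is $\pm\kappa_j(h)$ for $h\in K_{w_j}^\times$ \cite[XIV, \S1]{SeL}. Hence the invariant of $\kappa\cup\mathbf c_i$ at $v_j$ is $\pm\sum_g\kappa_j(gf_i)\theta(g)=\pm x_{ji}$.
\end{proof}

\section{The converse theorem}

\subsection{The pseudo-character identity}\label{subsec:identity}
We now combine the polynomial condition with the computation at $\zeta$.

\begin{pro}\label{pro:vanish}
Let $w_1,w_2$ be as in Proposition \ref{pro:cheb}, for any $b$, and let $x$ be their regulator matrix. Then
\[\Phi_m(\tau(x),\tau(x^2),\dots,\tau(x^m))=0\quad\text{in }R.\]
\end{pro}
\begin{proof}
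Put $\xi=1-u^{d_0}$. It is a unit of $\mathcal Q$, and it vanishes at $\zeta$. The polynomials $(1-u^{d_i})/\xi$ take the value $r$ at $\zeta$, so they are units of $\mathcal A$. We substitute $T=\xi z$ and consider
\[f(z)=\mathcal L(u,\xi z)/\mathcal L_0(u)\in\mathcal Q[z]/(z^{m+1}).\]
By Lemma \ref{lem:poly} and condition (c), we have $\mathcal L_0\in\xi^{2n}\mathcal A^\times$ and $\mathcal L_m\in\mathcal A$. So the coefficient $\xi^m\mathcal L_m/\mathcal L_0$ of $z^m$ in $f$ lies in $\xi^2\mathcal A$.

On the other hand, the matrix
\[\widetilde M=\xi^{-1}M|_{T=\xi z}=\operatorname{diag}\Bigl(\frac{1-u^{d_1}}{\xi},\frac{1-u^{d_2}}{\xi}\Bigr)+z\,X|_{T=\xi z}\]
is invertible over $\mathcal A[G_0][z]/(z^{m+1})$. By Proposition \ref{pro:reg}, its value at $u=\zeta$ is $r\pm zx$. Since $\partial/\partial z=\xi\,\partial/\partial T$, Proposition \ref{pro:local} shows that
\[\frac{f'}{f}-\tau\Bigl(\widetilde M^{-1}\frac{\partial\widetilde M}{\partial z}\Bigr)\]
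has coefficients in $\xi\mathcal A$. Thus $f'/f=\sum_{j=1}^m(-1)^{j-1}p_jz^{j-1}$, with $p_j\in\mathcal A$ and $p_j(\zeta)=(\pm r)^{-j}\tau(x^j)$.

By \eqref{eq:newton}, we get $\Phi_m(p_1,\dots,p_m)\in\xi^2\mathcal A$. We evaluate at $\zeta$ and use the homogeneity of $\Phi_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\beta\in\Z[\Gamma]$; we use the same letter for its images in the group rings of $G_0$. Let $c$ be an integer. Apply Lemma \ref{lem:idem} with $\beta_1=c$ and $\beta_2=c\beta$, and then Proposition \ref{pro:cheb}. By Lemma \ref{lem:x}, we obtain a pair of places with regulator matrix
\[x=\begin{pmatrix}\varsigma&0\\0&\varsigma\end{pmatrix}+c\,x_0,\qquad x_0=\begin{pmatrix}0&\beta\\1&0\end{pmatrix}.\]
The element $\varsigma$ does not depend on $c$. So $\Phi_m(\tau(x),\dots,\tau(x^m))$ is a polynomial in $c$ of degree at most $m$, and the coefficient of $c^m$ is $\Phi_m(\tau(x_0),\dots,\tau(x_0^m))$. By Proposition \ref{pro:vanish}, this polynomial vanishes at every integer. Taking its $m$-th finite difference, we get
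\[m!\,\Phi_m(\tau(x_0),\dots,\tau(x_0^m))=0\quad\text{in }R.\]
Now $\tau(x_0^{2j})=2t(\beta^j)$ and $\tau(x_0^{2j+1})=0$. Applying \eqref{eq:newton} to $\exp(-\sum_jp_jz^{2j}/j)$ gives the identity
\[\Phi_m(0,2p_1,0,2p_2,\dots,0,2p_{n+1})=(-1)^{n+1}\frac{m!}{(n+1)!}\,\Phi_{n+1}(p_1,\dots,p_{n+1}).\]
Therefore
\[\frac{(m!)^2}{(n+1)!}\,\Phi_{n+1}(t(\beta),\dots,t(\beta^{n+1}))\in\ell^k\mathcal O.\]
The left hand side does not depend on $k$, so it is zero. We conclude by Lemma \ref{lem:taylor}.
\end{proof}

\subsection{Quasi-automorphy}

\begin{thm}\label{thm:main}
An irreducible admissible representation $\Pi$ of $\GL_n(\A_F)$ is quasi-automorphic if and only if it is Frobenian and there are a finite set $S$ and a Hecke character $\eta$ such that $L^S(s,\Pi\times\eta\chi)$ is a polynomial for every $\chi$ of finite order unramified at $S$.
\end{thm}
\begin{proof}
(\textit{Sufficiency}). After a shift in $s$, the character $\eta$ has finite order. Replacing $\Pi$ by $\Pi\otimes\eta$, we may assume that $\eta=1$. The hypothesis is preserved when $S$ is enlarged, so we may take $S$ as in Section \ref{subsec:def}. Theorem \ref{thm:criterion} gives a semisimple $\rho$ such that $\rho(\Fr_v)$ and $A_v$ have the same eigenvalues for $v\notin S$.

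Let $\rho_1,\dots,\rho_d$ be the irreducible summands of $\rho$. Each of them is the twist, by a character $z_i^{\deg}$, of a representation whose determinant has finite order. By \cite[Th\'eor\`eme VI.9]{Laf}, there is a cuspidal representation $\pi_i$, unramified outside $S$, whose Satake parameters are given by the $\rho_i(\Fr_v)$. Let $I$ be the representation parabolically induced from $\pi_1\otimes\cdots\otimes\pi_d$. For $v\notin S$, the unramified constituent of $I_v$ is $\Pi_v$. The constituents of $I$ are automorphic \cite[Proposition 2]{Lan}, so $\Pi$ is quasi-automorphic.

(\textit{Necessity}). By Proposition \ref{pro:necessary}, $\Pi$ is Frobenian. For $S$ large and non-empty, we have $L^S(s,\Pi\times\eta\chi)=\prod_iL^S(s,\pi_i\times\eta\chi)$ with cuspidal $\pi_i$. Choose $\eta$ so that $\pi_i\eta$ is ramified at a place of $S$ whenever $\pi_i$ has rank one. Then every factor is a polynomial \cite{GJ}.
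\end{proof}

\begin{rmk}
In Theorem \ref{thm:main} it is not enough to ask that $\det(1-A_vX)$ be a continuous function of $\Fr_v$. Let $\pi$ be cuspidal on $\GL_2$, and let the eigenvalues of $A_v$ be the four square roots of the two Satake eigenvalues of $\pi_v$. Then $L^S(s,\Pi\times\chi)$ is $L(2s,\pi\times\chi^2)$ with finitely many factors removed, so it is a polynomial. But $\tr A_v=0$ for all $v\notin S$, so $\Pi$ is not Frobenian, and hence not quasi-automorphic.
\end{rmk}

\section{Local factors and quotients of $L$-functions}
So far we have not used the functional equation. We use it now to treat the remaining places, and then we turn to quotients.

\subsection{Local factors}
We isolate one place by a twist that is highly ramified at the other bad places. This device goes back to Deligne \cite{De}, and we apply it as in \cite[Section 6.2]{dC}.

\begin{thm}\label{thm:gamma}
Let $\Pi$ be Frobenian, with central character trivial on $F^\times$, and suppose that $L(s,\Pi\times\chi)$ is nice for every Hecke character $\chi$. Then there is an automorphic representation $\Pi'$, with $\Pi'_v\cong\Pi_v$ for almost all $v$, such that
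\[\gamma(s,\Pi_v\times\mu,\psi_v)=\gamma(s,\Pi'_v\times\mu,\psi_v)\]
for every place $v$ and every character $\mu$ of $F_v^\times$. If $\Pi_v$ is generic, the same holds for the $L$- and $\varepsilon$-factors at $v$.
\end{thm}
\begin{proof}
Take $S$ and $I$ as in the proof of Theorem \ref{thm:main}. Put $\Pi'_v=\Pi_v$ for $v\notin S$, and let $\Pi'_v$ be the unique generic constituent of $I_v$ for $v\in S$. Then $\Pi'$ is automorphic \cite{Lan}. The central characters of $\Pi$ and $\Pi'$ are Hecke characters that agree almost everywhere, so they are equal. Comparing the functional equation of $\Pi\times\chi$ with those of the $\pi_i\times\chi$ \cite{GJ}, we get
\[\prod_{v\in S}\gamma(s,\Pi_v\times\chi_v,\psi_v)=\prod_{v\in S}\gamma(s,\Pi'_v\times\chi_v,\psi_v).\]

Fix $v_0\in S$ and $\mu$. The compact group $\prod_{v\in S}\mathcal O_v^\times$ embeds in $\A_F^\times/F^\times$. So there is a $\chi$ that agrees with $\mu$ on $\mathcal O_{v_0}^\times$ and is as ramified as we wish at the other places of $S$. After a twist by a power of the norm, $\chi_{v_0}=\mu$. The $\gamma$-factors depend only on the supercuspidal support, and for a sufficiently ramified twist they depend only on the central character \cite{JS2}. So the factors at $v\neq v_0$ cancel, which gives the first assertion.

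For a character $\nu$ of $F_v^\times$, let $e(\nu)$ be its multiplicity in the supercuspidal support of $\Pi_v$. Supercuspidal representations of rank at least two have monomial $\gamma$-factors. Hence
\[\ord_{s=0}\gamma(s,\Pi_v\times\nu^{-1},\psi_v)=e(\nu)-e(\nu|\cdot|).\]
Since $e$ has finite support, it is determined by these differences. So the supports of $\Pi_v$ and $\Pi'_v$ contain the same characters, with the same multiplicities. A generic representation is determined by its supercuspidal support, and its twisted $L$-factors depend only on the characters in this support \cite{Ze,GJ}. This gives the equality of the $L$-factors when $\Pi_v$ is generic, and that of the $\varepsilon$-factors follows.
\end{proof}

\subsection{Quotients of automorphic $L$-functions}
The Euler factors of a quotient need not be reciprocals of polynomials. We repair this by adding three quadratic twists of the denominator.

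\begin{thm}\label{thm:quot}
Let $\Pi_1$ and $\Pi_2$ be isobaric automorphic representations of general linear groups over $F$. Suppose that $L(s,\Pi_1\times\chi)/L(s,\Pi_2\times\chi)$ is entire for every Hecke character $\chi$ of finite order. Then $\Pi_2$ is an isobaric summand of $\Pi_1$.
\end{thm}
\begin{proof}
Let $S_0$ be the set of places where $\Pi_1$ or $\Pi_2$ is ramified. Choose a quadratic character $\chi_1$ ramified at a place outside $S_0$. Then choose a quadratic character $\chi_2$ ramified at a place outside $S_0$ where $\chi_1$ is unramified, and put $\chi_3=\chi_1\chi_2$. Each $\chi_j$ is ramified somewhere outside $S_0$, so $\Pi_2\otimes\chi_j$ has no cuspidal summand in common with $\Pi_2$. Put
\[\Pi_3=\Pi_1\boxplus(\Pi_2\otimes\chi_1)\boxplus(\Pi_2\otimes\chi_2)\boxplus(\Pi_2\otimes\chi_3).\]

Let $S$ be the union of $S_0$ and the ramified places of the $\chi_j$. For $v\notin S$, at least one of the three values $\chi_j(\Fr_v)$ is $1$. So the Satake eigenvalues of $\Pi_{2,v}$ occur, with multiplicity, among those of $\Pi_{3,v}$. Let $\Pi_v$ be the unramified representation given by the remaining eigenvalues, and choose $\Pi_v$ arbitrarily for $v\in S$. By Proposition \ref{pro:necessary}, the representation $\Pi=\bigotimes'_v\Pi_v$ is Frobenian.

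Choose $\eta$ of finite order, so ramified at $S$ that all the cuspidal summands of $\Pi_2\otimes\eta$ and $\Pi_3\otimes\eta$ have trivial $L$-factors there. This remains true after we add to $S$ the ramified places of $\eta$. For $\chi$ of finite order unramified at $S$, we then have
\[L^S(s,\Pi\times\eta\chi)=\frac{L(s,\Pi_1\times\eta\chi)}{L(s,\Pi_2\times\eta\chi)}\prod_{j=1}^3L(s,\Pi_2\times\chi_j\eta\chi).\]
The quotient is entire by hypothesis. The last three factors are entire, because their summands of rank one are ramified at $S$. Being rational in $u$ and regular at $u=0$, the left hand side is a polynomial.

By Theorem \ref{thm:main}, $\Pi$ agrees almost everywhere with an isobaric representation $\Pi'$. So $\Pi_3\cong\Pi_2\boxplus\Pi'$ by \cite[Theorem 4.4]{JS1}. No cuspidal summand of $\Pi_2$ occurs in the $\Pi_2\otimes\chi_j$, so $\Pi_2$ is a summand of $\Pi_1$.
\end{proof}

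\begin{rmk}
Through the Langlands correspondence \cite{Laf}, Theorem \ref{thm:quot} gives a converse to Artin holomorphy over $F$. A virtual character of a finite Galois group is a true character if its Artin $L$-functions, twisted by all Hecke characters of finite order, are entire.
\end{rmk}

\end{document}
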